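\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{The Vlasov-Poisson equation in $\R^3$ with infinite charge:\\
optimal decay for existence and for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the repulsive and the attractive Vlasov-Poisson equation in $\R^3$ for data
bounded by $C(1+|v|)^{-m}(1+|x|)^{-\alpha}$, with no smallness or symmetry. We construct
global solutions with bounded spatial density for all $m>3$ and $\alpha>0$. This is the
whole range in which the density is finite and the field is defined up to a uniform
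acceleration. Uniqueness holds for all such data if and only if $m+\alpha>13/4$. In
particular the equation with the usual Coulomb field has a unique global solution for
all $m>3$ and $\alpha>1$. The earlier results for power-law densities of infinite charge
required $\alpha>1$ and a Gaussian decay in the velocities.
\end{abstract}

\noindent\textit{Keywords}: Vlasov-Poisson equation; infinite charge; infinite energy;
tidal field; non-uniqueness.

\noindent\textit{Mathematics Subject Classification 2020}: 35Q83, 82D10, 35A01, 35A02

\section{Introduction}

This paper deals with a collisionless gas of identical particles which fills the whole
space and has infinite total charge, or mass. Its distribution function obeys
\begin{equation}\label{Eq}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0\\
&\rho(x,t)=\int f(x,v,t)\,dv,\qquad f(x,v,0)=f_0(x,v)\ge0,
\end{aligned}\right.
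\end{equation}
where $E$ is the Coulomb field
\begin{equation}\label{Coul}
E(x,t)=\sigma\int K(x-y)\rho(y,t)\,dy,\qquad K(x)=\frac{x}{|x|^3}.
\end{equation}
Here $\sigma=1$ for a plasma and $\sigma=-1$ for a gravitating system, and all our results
hold for both signs. We work with the characteristics
\begin{equation}\label{ch}
\dot X=V,\qquad \dot V=E(X,t),\qquad (X(0),V(0))=z=(x,v),
\end{equation}
in terms of which the equation reads $f(X(t),V(t),t)=f_0(z)$. We write $\rho_0$ for the
initial density, and $\br x=1+|x|$, $\br v=1+|v|$, $\br z=1+|x|+|v|$.

For finite charge and energy, global existence is classical \cite{Pf,S,LP,Pal}; see
\cite{Re} for a survey. Solutions with finite charge and bounded density are unique
\cite{Lo}, and classical solutions with finite charge and infinite kinetic energy are
constructed in \cite{CZ,Gr}. Infinite charge has been studied in several settings, for
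instance in \cite{CCMP,J,Pan}. The problem considered here comes from the work of Caprino,
Cavallaro and Marchioro. After treating bounded velocities in \cite{CCM15}, they proved in
\cite{CCM18} existence and uniqueness for $f_0\le Ce^{-\lambda|v|^2}g(|x|)$, where $g$ is
bounded and its integrals over unit balls decay like $|x|^{-\alpha}$, with
$\alpha=2+\epsilon$ and $1/15<\epsilon<1$. Under the pointwise bound
$f_0\le Ce^{-\lambda|v|^2}\br x^{-\alpha}$ the range was later extended to $\alpha>1$, in
\cite{CCM20} for plasmas (also with several species) and in \cite{CM} for gravitation. To our
knowledge these are the best results available. The Gaussian factor is essential to their
method, since it has to compensate for the growth of a Gronwall factor when a velocity
cutoff is removed.

We determine how much decay is really needed, in both variables. For $\alpha\le1$ the integral
(\ref{Coul}) does not converge absolutely. Its divergent part, however, is independent of $x$,
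so it does not affect the relative motion of the particles. We remove it in the usual way, by
setting
\begin{equation}\label{Ren}
E(x,t)=E[\rho(t)](x),\qquad E[\rho](x)=\sigma\int\big[K(x-y)-K_1(-y)\big]\rho(y)\,dy,
\end{equation}
where $K_1(x)=x/\max\{1,|x|\}^3$ is the mean of $K$ over the unit ball centered at $x$. Thus
$E[\rho]$ has mean zero on the unit ball. The variation of this field is controlled by the norm
\[
\|\rho\|_*=\|\rho\|_{L^\infty}+\|k*\rho\|_{L^\infty},\qquad k(x)=\frac1{|x|^2\br x}.
\]

A \emph{solution} on $[0,T]$ is a function $f$ with $\sup_{t\le T}\|\rho(t)\|_*<\infty$ which is
transported by the characteristics of the field (\ref{Ren}). By Lemma \ref{Lker} below this field
is log-Lipschitz and grows at most linearly, so (\ref{ch}) defines a unique flow of measure
preserving homeomorphisms. A \emph{Coulomb solution} is defined in the same way with the field
(\ref{Coul}), requiring $\rho$ and $|K|*\rho$ to be bounded on $\R^3\times[0,T]$.

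The two notions differ only by the choice of the frame. If $f$ is a Coulomb solution, solve
$\ddot\xi=\sigma(K_1*\rho)(\xi,t)$ with $\xi(0)=\dot\xi(0)=0$. Then
\begin{equation}\label{frame}
\tilde f(x,v,t)=f(x+\xi,v+\dot\xi,t)\ \hbox{ is a solution, and }\
\ddot\xi=\sigma(K_1*\tilde\rho)(0,t).
\end{equation}
Conversely, if $\tilde f$ is a solution and $|K|*\tilde\rho$ is bounded, then (\ref{frame})
determines $\xi$ and a Coulomb solution $f$. Our results are the following.

\begin{theorem}\label{T1}
Let $f_0$ be a measurable function such that
\begin{equation}\label{H1}
0\le f_0(x,v)\le C_0\br v^{-m}\quad\hbox{for some }m>3,
\end{equation}
\begin{equation}\label{H2}
\lim_{|x|\to\infty}\int\frac{\rho_0(y)}{\br{x-y}^3}\,dy=0.
\end{equation}
Then there exists a solution with datum $f_0$, defined for all $t\ge0$.
\end{theorem}

\begin{remark}
Let $f_0=\br v^{-m}g(|x|)$, with $g\not\equiv0$ bounded and non-increasing. Then $\rho_0$ is finite
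only if $m>3$. In that case (\ref{H2}) is equivalent, by rearrangement, to
$\int_1^\infty g(r)\,dr/r<\infty$, which is exactly the condition for the absolute convergence of
(\ref{Ren}) at $t=0$. So, for such data, a global solution exists whenever the equation makes
sense initially. Every power $g=\br x^{-\alpha}$ with $\alpha>0$ is allowed, and so is
$g=\log^{-2}(2+|x|)$. In general (\ref{H2}) requires no pointwise decay.
\end{remark}

\begin{theorem}\label{T2}
\textnormal{(i)} In addition to (\ref{H1}) and (\ref{H2}), assume that
\begin{equation}\label{H3}
f_0(x,v)\le C_0\br v^{-m}\br x^{-\alpha}
\end{equation}
with $\alpha\ge0$ and $m+\alpha>13/4$. Then the solution is unique on every $[0,T]$.

\textnormal{(ii)} There is a datum with $0\le f_0\le C\br z^{-13/4}$ which has two global
solutions that differ on every interval $[0,\tau]$. Hence \textnormal{(i)} fails for all $m>3$,
$\alpha\ge0$ with $m+\alpha\le13/4$.
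\end{theorem}

\begin{theorem}\label{T3}
Let $f_0\ge0$ satisfy one of the following hypotheses:
\begin{itemize}
\item[\textnormal{(a)}] (\ref{H3}) holds with $m>3$ and $\alpha>1$;
\item[\textnormal{(b)}] (\ref{H1}) holds with $m>4$, (\ref{H2}) holds, and $|K|*\rho_0$ is bounded.
\end{itemize}
Then on every $[0,T]$ there is a unique Coulomb solution, and
\begin{equation}\label{free}
|V(t)-v|+|X(t)-x-tv|\le C\qquad\hbox{for all }z\in\R^6,\ t\le T.
\end{equation}
In particular, let $f_0\le C_0e^{-\lambda|v|^2}g(x)$, with $g$ bounded and
$\int_{|x-y|\le1}g\,dy\le C\br x^{-\alpha}$ for some $\alpha>1$. Then \textnormal{(b)} holds and,
for any $\lambda'<\lambda$ and $t\le T$,
\begin{equation}\label{decay}
f(x,v,t)\le Ce^{-\lambda'|v|^2},\qquad\int_{|x-y|\le1}\rho(y,t)\,dy\le C\br x^{-\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
The last statement extends Theorem 1 of \cite{CCM18} from $\epsilon>1/15$ to the optimal range
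$\epsilon>-1$, with a larger uniqueness class and without the factor $\log^{3/2}$ in the bound on
the local charge. Case (a) replaces the Gaussian of \cite{CCM20,CM}, for one species, by any
integrable power. We do not treat several species, nor data that violate (\ref{H2}).
\end{remark}

Unlike \cite{CCM15,CCM18}, we make no use of a local energy. We call a particle disturbed if it
starts in a large ball, or if the tidal force accumulated along its path exceeds a small
threshold. The undisturbed particles cannot focus, so they produce a small tidal field. Since the
kernel $k$ is even, the same smallness limits the effect that the disturbed particles have on them.
It follows that the disturbed charge at most doubles on $[0,T]$, and we are left with a problem of
finite charge in a weak tidal field.

Several ingredients have known precedents. The splitting into a large finite part and a small
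tail recalls C.~P.~Calder\'on's treatment of the Navier-Stokes equations \cite{Cal}. The control of
the distance between two trajectories by the integral of one function along each of them is an idea
of Crippa and De Lellis \cite{CDL}. Section 4.3 is a version of the argument of Pfaffelmoser and
Schaeffer \cite{Pf,S}, and Section 2.4 is a weighted form of the comparison of characteristics used
in \cite{CCM18}. The result closest to Theorem \ref{T2}(ii) is due to Huang, Wu and Xiong
\cite{HWX}, who prove non-uniqueness for finite energy solutions, also by means of fast beams acting
in time windows that accumulate at $t=0$. Their solutions have finite charge and unbounded density,
and the discrepancy originates at small scales. Ours have bounded density, and the discrepancy comes
from spatial infinity.

Section 2 contains the estimates on the dynamics. The three theorems are deduced from them in
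Section 3. The proof of the uniform bound on the density is postponed to Section 4, and two
elementary lemmas are proved in the Appendix.

\section{Estimates on the dynamics}

Fix $T\ge1$ and assume (\ref{H1}) and (\ref{H2}). Then
\begin{equation}\label{tail}
\kappa(R):=\sup_x\int_{|y|>R}\frac{\rho_0(y)}{\br{x-y}^3}\,dy\to0\qquad\hbox{as }R\to\infty.
\end{equation}
Indeed, for large $|x|$ the whole integral is small, while for $|x|\le L$ the integrand is at most
the integrable function $\br L^3\rho_0(y)\br y^{-3}$. Unless otherwise stated, constants depend only
on $T$, $m$, $C_0$ and an upper bound for $\kappa$ which vanishes at infinity.

We identify a particle with its initial point $z$. For $A\subset\R^6$, its \emph{charge} is
$\int_Af_0$, and $\rho_A(t)$ is the spatial density at time $t$ of the particles in $A$. When two
particles $z,z'$ are considered, $(X',V')$ is the characteristic issued from $z'$. Sums over $N$ and
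$Q$ run over the dyadic numbers $1,2,4,\dots$

\subsection{Preliminary estimates}

We shall often use the elementary facts
\begin{equation}\label{elem}
\||K|*\rho\|_{L^\infty}\le C\|\rho\|_{L^\infty}^{2/3}\|\rho\|_{L^1}^{1/3},\qquad
\sup_x\int_{|y|\le r}k(x-y)\,dy=4\pi\log(1+r).
\end{equation}
Put $\omega(d)=d\,(1+\log_+(1/d))$. This function is increasing and satisfies
$d\le\omega(d)\le1+d$, and $\omega(ad)\le a\,\omega(d)$ for $a\ge1$. The next two lemmas are proved
in the Appendix.

\begin{lemma}\label{Lker}
With absolute constants, for $\rho\ge0$ and $E=E[\rho]$,
\begin{gather}
|E(x)-E(y)|\le C_1(1+|x-y|)\big[k*\rho(x)+k*\rho(y)\big],\label{two}\\
|K(x-y)-K_1(-y)|\le C\br x\big[k(x-y)+k(y)\big],\label{ker}\\
|E(x)|\le C\|\rho\|_*\br x,\qquad|E(x)-E(y)|\le C\|\rho\|_*\,\omega(|x-y|).\label{lip}
\end{gather}
If $\rho_1,\rho_2$ are the images of the same finite positive measure under two maps whose distance
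is everywhere at most $d$, then
\begin{equation}\label{move}
\|E[\rho_1]-E[\rho_2]\|_{L^\infty}\le C(\|\rho_1\|_*+\|\rho_2\|_*)\,\omega(d).
\end{equation}
\end{lemma}

\begin{lemma}\label{Lode}
Let $t\le T$, and let $D:[0,t]\to\R^3$ satisfy $|\ddot D|\le p(s)(\Lambda+|D|)$, with $\Lambda\ge1$
and $\int_0^tp\le1/(2T)$. Then, with $C$ depending only on $T$,
\begin{align*}
|D(0)|+|\dot D(t)|&\le C\big(\Lambda+|\dot D(0)|+|D(t)|\big),\\
t|\dot D(t)|&\le C\big(\Lambda+|D(0)|+|D(t)|\big).
\end{align*}
\end{lemma}

We say that $A\subset\R^6$ is \emph{rigid} at time $t$ if, for all $z,z'\in A$,
\begin{equation}\label{R1}
|x-x'|+|V(t)-V'(t)|\le C\big(1+|v-v'|+|X(t)-X'(t)|\big).
\end{equation}

\begin{lemma}\label{Lrig}
Let $A$ be rigid at time $t$. The following hold, with constants that depend also on the one in
(\ref{R1}).

\textnormal{(i)} If $\br v\le2N$ and $f_0\le F$ on $A'\subset A$, then $\rho_{A'}(t)\le CN^3F$. In
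particular the particles of $A$ with $N\le\br v<2N$ have density at most $CN^{3-m}$, and
$\rho_A(t)\le C$.

\textnormal{(ii)} For $p=2,3$ and every $y$,
\[
\int_A\frac{f_0\,dz}{(\br v+|X(t)-y|)^p}\le C\sup_{x'}\int_A\frac{f_0\,dz}{\br{x-x'}^p}.
\]
\end{lemma}

\begin{proof}
By (\ref{R1}), the velocities of the particles of $A'$ located at a given point form a set of
diameter at most $CN$. This gives (i). For (ii), choose $z'\in A$ at which $\br v+|X(t)-y|$ is at
most twice its infimum over $A$. Then (\ref{R1}) gives $\br{x-x'}\le C(\br v+|X(t)-y|)$ for all
$z\in A$.
\end{proof}

\subsection{The charge of the disturbed particles}

Put $\eta=1/(4C_1T)$, with $C_1$ as in (\ref{two}). The following is the key estimate of the paper.

\begin{proposition}\label{Psplit}
Let $0<\delta\le\eta/(4T)$. There is a constant $M$, depending also on $\delta$, with the following
property. For any solution on $[0,T]$ there is a partition $\R^6=G\cup B$ such that, for all
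$t\le T$,
\[
\rho_G(t)\le C,\qquad k*\rho_G(t)\le\delta,\qquad\int_Bf_0\,dz\le M.
\]
The constants $C$ and $M$ do not depend on the solution.
\end{proposition}

\begin{proof}
Let $h=k*\rho$. For $R$ to be chosen, define
\[
G_t=\Big\{z:\ |x|>R,\ \int_0^th(X(s),s)\,ds\le\eta\Big\},\qquad B_t=\R^6\setminus G_t.
\]
If $z,z'\in G_t$, then by (\ref{two}) the difference $D=X-X'$ satisfies the hypothesis of Lemma
\ref{Lode} with $\Lambda=1$. Hence $G_t$ is rigid at time $t$, with a constant depending only on
$T$, and $\rho_{G_t}(t)\le C$.

Let $L\ge1$. Split $\int_{G_t}k(y-X(t))f_0\,dz$ according to whether $|X(t)-y|<\br v/L$ or not. In
the second case $k(y-X(t))\le(1+L)^3(\br v+|X(t)-y|)^{-3}$. By Lemma \ref{Lrig} and (\ref{elem}),
\[
k*\rho_{G_t}(t)\le C\sum_NN^{3-m}\log\Big(1+\frac{2N}L\Big)+CL^3\kappa(R).
\]
Since $m>3$, we can choose first $L$ and then $R$ so that
\begin{equation}\label{small}
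k*\rho_{G_t}(t)\le\delta\qquad\hbox{for all }t\le T.
\end{equation}

It remains to bound the non-decreasing function $M(t)=\int_{B_t}f_0$, for which $M(0)\le CR^3$.
Since $h$ is bounded, there is $\ell>0$ with $\ell\sup h\le\eta/4$. Let $z\in B_t$ with $|x|>R$, and
let $\tau<t$ be the first time at which $\int_0^\tau h(X(s),s)\,ds=\eta$. Then $z\in G_s$ for
$s\le\tau$, and the integral up to $\tau-\ell$ is at least $3\eta/4$. By (\ref{small}), the
particles of $G_s$ contribute at most $\delta T\le\eta/4$ to it. Therefore
\[
\frac\eta2\le\int_0^{(t-\ell)_+}\mathbf 1_{G_s}(z)\,(k*\rho_{B_s})(X(s),s)\,ds.
\]
We integrate this against $f_0\,dz$. As $k$ is even, at time $s$ we have
\[
\int\rho_{G_s}\,(k*\rho_{B_s})\,dx=\int\rho_{B_s}\,(k*\rho_{G_s})\,dx\le\delta M(s),
\]
and so
\[
M(t)\le M(0)+\frac1{2T}\int_0^{(t-\ell)_+}M(s)\,ds.
\]
Proceeding by steps of length $\ell$ we see that $M(T)$ is finite. The same inequality then gives
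$M(T)\le2M(0)$. We take $G=G_T$ and $B=B_T$, noting that $G\subset G_t$ for all $t\le T$.
\end{proof}

\begin{corollary}\label{Cor}
Consider a solution with $\sup_{t\le T}\|\rho(t)\|_*\le H$. With constants depending also on $H$, the
whole of $\R^6$ is rigid at every time $t\le T$, and for all $z,z'$
\begin{gather}
t\,|V(t)-V'(t)|\le C\big(1+|x-x'|+|X(t)-X'(t)|\big),\label{R2}\\
|X(t)|+|V(t)|\le C_2\br z,\qquad\br z\le C_2\big(\br v+|X(t)|\big),\label{size}
\end{gather}
where $C_2\ge1$.
\end{corollary}

\begin{proof}
Take $\delta=\eta/(4T)$. The field $E[\rho_B]$ is bounded, by (\ref{elem}). Applying (\ref{two}) to
$E[\rho_G]$ we get $|E(x,t)-E(y,t)|\le2C_1\delta(\Lambda+|x-y|)$, with $\Lambda$ depending on $H$.
Lemma \ref{Lode} gives (\ref{R1}) and (\ref{R2}). The first bound in (\ref{size}) follows from
(\ref{lip}), and the second from (\ref{R1}) with $z'=0$.
\end{proof}

\subsection{The partial dynamics}

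Let $f_0^n$ be the convolution of $f_0\mathbf 1_{\{\br z\le n\}}$ with a non-negative mollifier
supported in the ball of radius $1/n$. These data converge to $f_0$ in $L^1_{loc}$. They satisfy
(\ref{H1}) with $2^mC_0$ in place of $C_0$, and their tails (\ref{tail}) are at most $\kappa(R-1)$.
So our constants are uniform in $n$.

We use the following classical theorem \cite{Pf,S} (see also \cite{Re}): for $\sigma=\pm1$ and a
non-negative datum in $C^1_c(\R^6)$, the system (\ref{Eq}), (\ref{Coul}) has a global $C^1$ solution,
whose support is bounded on bounded time intervals. By (\ref{frame}) we obtain global solutions $f^n$
with data $f_0^n$. Following \cite{CCM18}, we call them the partial dynamics. The next statement is
proved in Section 4.

\begin{proposition}\label{Pbound}
There is a constant $C$ such that $\|\rho^n(t)\|_*\le C$ for all $n$ and all $t\le T$.
\end{proposition}

\subsection{Estimate of the distance between two solutions}

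Let $X_1,X_2$ be the characteristics of two solutions on $[0,T]$ with the same datum. In this
subsection constants may depend on both solutions. For $r\ge1$ set
\[
d(r,t)=\sup_{\br z\le r}|X_1(t)-X_2(t)|.
\]
By (\ref{size}), $d(r,t)\le Cr$. Let $A_N=\{N\le\br z<2N\}$ and $a_N=N^{-3}\int_{A_N}f_0$. Then
$\sum_Na_N\le C\int\rho_0\br x^{-3}dx<\infty$.

\begin{proposition}\label{Pdiff}
Assume (\ref{H3}) with $0\le\alpha<1$, and put $\nu=m-3+\alpha$. There is $\Lambda\ge1$ such that
\begin{equation}\label{diff}
\begin{split}
d(r,t)\le C\int_0^t\frac{ds}{s^\alpha}\Big[&\,\omega\big(d(\Lambda r,s)\big)
+\sum_{N\ge r}a_N\frac rN\,d(2N,s)\\
&+\sum_{N\ge r}\frac{\log(2N)}{N^\nu}\min\big\{r,\omega\big(d(2N,s)\big)\big\}\Big].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{ch}), (\ref{lip}) and (\ref{size}),
\[
d(r,t)\le C\int_0^t\Big[\omega(d(r,s))+\sup_{|y|\le C_2r}|E_1(y,s)-E_2(y,s)|\Big]ds.
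\]
Fix $s>0$ and $|y|\le C_2r$. Let $N_0$ be the least dyadic number with $N_0\ge4C_2^2r$, and let
$\Lambda=8C_2^2$. We divide the particles that generate $E_1-E_2$ into three groups.

Those with $\br z<N_0$ contribute at most $C\omega(d(\Lambda r,s))$, by (\ref{move}).

Next take $N\ge N_0$ and the particles of $A_N$ with $\br v<N/(2C_2)$. By (\ref{size}), both $X_1(s)$
and $X_2(s)$ lie in the region $|X|\ge N/(2C_2)$, and $N/(2C_2)\ge2\max\{1,|y|\}$. In this region the
gradient of $X\mapsto K(y-X)-K_1(-X)$ is at most $CrN^{-4}$, and two points can be joined by a path of
length comparable to their distance. The contribution is thus at most $Ca_N(r/N)\,d(2N,s)$.

Finally let $A_N'$ be the rest of $A_N$, where $f_0\le CN^{-m}\br x^{-\alpha}$. We bound its density in
either solution. All its velocities are at most $CN$, so the particles with $\br x\ge sN$ have density at
most $CN^{3-m}(sN)^{-\alpha}$. By (\ref{R2}), those with $Q\le\br x<2Q$ have density at most
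$CN^{-m}Q^{-\alpha}(Q/s)^3$. Summing over $Q<sN$ we find $\rho_{A_N'}(s)\le Cs^{-\alpha}N^{-\nu}$. This
density is supported in a ball of radius $CN$, so by (\ref{elem})
\[
\|\rho_{A_N'}(s)\|_*\le Cs^{-\alpha}N^{-\nu}\log(2N).
\]
The first bound in (\ref{lip}), applied to each solution, and (\ref{move}) now give the two entries of
the minimum in (\ref{diff}).
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{Lcomp}
Let $f^n$ be solutions on $[0,T]$ with $\|\rho^n(t)\|_*\le H$. Assume that their data satisfy (\ref{H1})
and (\ref{tail}) uniformly in $n$, and converge to $f_0$ in $L^1_{loc}$. Then a subsequence of the flows
converges locally uniformly to the flow of a solution with datum $f_0$ and $\|\rho(t)\|_*\le H$.
\end{lemma}

\begin{proof}
By (\ref{lip}) the flows and their inverses are locally equibounded and equicontinuous in $(z,t)$. Along
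a subsequence they converge locally uniformly to a family of measure preserving homeomorphisms
$(X(t),V(t))$ and to its inverse. Let $f(t)$ be the function $f_0$ transported by this family. Then
$f^n(t)\to f(t)$ in $L^1_{loc}$, and $\|\rho(t)\|_*\le H$ by Fatou's lemma. We claim that, for fixed
$(y,t)$,
\[
E^n(y,t)=\sigma\int\big[K(y-X^n(t))-K_1(-X^n(t))\big]f_0^n\,dz\to E[\rho(t)](y).
\]
The integral over $\br z\le L$ converges, because the region $|y-X^n(t)|\le a$ contributes at most
$CHa$. By (\ref{ker}), it is then enough to prove that, for each $y$,
\begin{equation}\label{unif}
\lim_{L\to\infty}\sup_n\int_{\br z>L}k(y-X^n(t))f_0^n\,dz=0.
\end{equation}
We use (\ref{size}), with constants depending on $y$. If $|X^n(t)-y|\ge\br v$, then
$k(y-X^n(t))\le C\br z^{-3}$, and for $L>2R+2$
\[
\int_{\br z>L}\br z^{-3}f_0^n\,dz\le\kappa(R)+CR^3L^{3-m}.
\]
If $|X^n(t)-y|<\br v$, then $\br v\ge\br z/C$. By Lemma \ref{Lrig}(i) these particles contribute at most
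$C\sum_{N\ge L/C}N^{3-m}\log(1+2N)$. This proves (\ref{unif}) and the claim. Since the $E^n$ are locally
equibounded and equicontinuous in space, we can pass to the limit in the integral form of (\ref{ch}).
\end{proof}

Theorem \ref{T1} follows from Proposition \ref{Pbound}, Lemma \ref{Lcomp} and a diagonal argument in $T$.
We note for later use that the solution obtained satisfies the bound of Proposition \ref{Pbound}. \qed

\subsection{Proof of Theorem \ref{T2}(i)}

If $\alpha\ge1$ we may replace it by $1/2$. Thus Proposition \ref{Pdiff} applies, with $\nu>1/4$. Fix $\mu$
with $1/4<\mu<\min\{\nu,1\}$.

We first improve the bound $d\le Cr$. Suppose that $d(r,t)\le Cr^\theta$ on $[0,T]$ for some
$\theta\in(\mu,1]$, and put $\theta'=1-\mu/\theta\in(0,1)$. Then
\[
\min\{r,\omega(d(2N,s))\}\le C\min\{r,N^\theta\}\le Cr^{\theta'}N^\mu,
\]
so the last sum in (\ref{diff}) is at most $Cr^{\theta'}$. For $\varepsilon>0$ let
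$w(r)=r^{\theta'}+\varepsilon r$. The function $e_\varepsilon(t)=\sup_rd(r,t)/w(r)$ is bounded. Since
$w(r)/r$ is decreasing and $\omega(d)\le1+d$, (\ref{diff}) gives
\[
e_\varepsilon(t)\le C+C\int_0^ts^{-\alpha}e_\varepsilon(s)\,ds,
\]
with $C$ independent of $\varepsilon$. By Gronwall's lemma, letting $\varepsilon\to0$, we obtain
$d(r,t)\le Cr^{\theta'}$. Now
\[
\theta-\theta'=\theta+\frac\mu\theta-1\ge2\sqrt\mu-1>0,
\]
and this is where the threshold $1/4$ enters. Starting from $\theta=1$, after finitely many steps we arrive
at $d(r,t)\le Cr^\mu$.

Hence $e(t)=\sup_rr^{-\mu}d(r,t)$ is bounded, and $\omega(d(r,t))\le r^\mu\omega(e(t))$. As $\mu<\nu$ and
$\mu<1$, (\ref{diff}) yields
\[
e(t)\le C\int_0^ts^{-\alpha}\omega(e(s))\,ds.
\]
By Osgood's lemma $e\equiv0$, so the two flows, and the two solutions, coincide. \qed

\subsection{Proof of Theorem \ref{T2}(ii)}

The datum consists of a sequence of beams. Beam $j+1$ is much faster than beam $j$ and goes past the origin
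earlier. In the first solution every beam passes close to the origin, and its tidal field steers the next
slower beam so that it does the same. In the second solution every beam misses the origin, and therefore
fails to steer the next one.

\medskip\noindent\textbf{Construction of the datum.}
For $j\ge9$ let $N_j=2^{2^j-j^2}$, and for $j\ge10$ put
\[
r_j=2^{j^2/8}N_{j-1},\qquad t_j=4^{-j},\qquad d_j=t_j^3N_jN_{j+1}^{-1/4}.
\]
As $j\to\infty$ we have $N_{j+1}=N_j^{2+o(1)}$ and $t_j=N_j^{o(1)}$, while $r_j$ and $d_j$ are both
$N_j^{1/2+o(1)}$. Since $-j^2+(j+1)^2/4+(j-1)^2=j^2/4+O(j)$,
\begin{equation}\label{gap}
d_j/r_j=2^{j^2/8+O(j)}.
\end{equation}
Choose recursively orthonormal frames $(e_j,e_j',e_j'')$ with
\begin{equation}\label{frames}
e_{j+1}=e_j'',\qquad e_{j+1}'=\frac{e_j-e_j'}{\sqrt2},\qquad e_{j+1}''=\frac{e_j+e_j'}{\sqrt2}.
\end{equation}
Let $c>0$ be a small absolute constant. Below, constants may depend on $c$, except those implicit in
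$O(c)$, but never on $j$ or $n$. The particles of \emph{beam $j$} are indexed by the triples $(b,s,u)$ with
\[
b\perp e_j,\qquad|b-r_je_j'|\le cr_j,\qquad t_j\le s\le2t_j,\qquad|u-N_je_j|\le cN_j.
\]
To each of them we associate the free motion $\bar X(t)=b+(t-s)u$, which satisfies
\begin{equation}\label{line}
|\bar X(t)|\ge\tfrac12\max\{r_j,\,N_j|t-s|\}.
\end{equation}
Let $\Omega_j$ be the set of the points $(\bar X(1),u)$, and let
$f_1=\sum_{j\ge10}N_j^{-13/4}\mathbf 1_{\Omega_j}$. The $\Omega_j$ are disjoint and $f_1\le C\br z^{-13/4}$.
The map $(b,s,u)\mapsto(\bar X(1),u)$ is injective with Jacobian $|u\cdot e_j|$, so the charge of beam $j$ is
\[
M_j\asymp N_j^{3/4}r_j^2t_j=N_j^{7/4+o(1)}.
\]

The equation is invariant under time reversal. Applying Theorem \ref{T1} backward and forward from $t=1$, we
get a solution $f^A$ on $[0,\infty)$ with $f^A(1)=f_1$. We define $f_0=f^A(0)$. By the linear growth of the
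field, beam $j$ lies in $\{\br z\le CN_j\}$ at time $0$. Hence $f_0\le C\br z^{-13/4}$.

In this subsection $f_0^n$ denotes the part of $f_0$ formed by the beams $j\le n$, and $f^n$ is the solution
with this datum constructed in Section 3.1. Since $f_0^n\le f_0$, the norms $\|\rho^n(t)\|_*$ are bounded
uniformly in $n$ on bounded time intervals. By Lemma \ref{Lcomp}, a subsequence of the flows converges to the
flow of a global solution $f^B$ with datum $f_0$. We show that $f^B\ne f^A$. From now on $t\in[0,1]$ and $j$
is large.

\medskip\noindent\textbf{First estimates on the trajectories.}
In each of the solutions $f^A$, $f^n$, the particles of beam $i$ satisfy $|X|+|V|\le CN_i$, so their density
is at most $CN_i^{-1/4}$. By (\ref{elem}) and (\ref{lip}), their contribution $E_i$ to the field obeys
\[
|E_i|\le CN_i^{-1/6}M_i^{1/3}=N_i^{5/12+o(1)},\qquad|E_i(y,t)|\le C\br yN_i^{-1/4}\log N_i.
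\]
We use the first bound for $i\le j$ and the second for $i>j$. Along a trajectory of beam $j$ this gives
\begin{equation}\label{force}
E=E_{j+1}+O(N_j^{0.45}),\qquad|E_{j+1}|\le N_j^{1/2+o(1)}.
\end{equation}
Now $(X^A,V^A)$ agrees with $(\bar X,u)$ at $t=1$, and with $(X^n,V^n)$ at $t=0$. Hence, in all these
solutions, the particles of beam $j$ satisfy
\begin{equation}\label{rough}
|X-\bar X|+|V-u|\le N_j^{1/2+o(1)}.
\end{equation}
Let $J_j=(3t_j/4,\,3t_j)$. By (\ref{line}) and (\ref{rough}),
\begin{equation}\label{far}
V\cdot e_j\ge N_j/2,\qquad\hbox{and}\qquad|X(t)|\ge N_jt_j/10\quad\hbox{for }t\notin J_j.
\end{equation}
For $t\ge3t_j/4=3t_{j+1}$, (\ref{far}) applied to beam $j+1$ shows that along beam $j$ we have
$|E_{j+1}|\le CN_jM_{j+1}(N_{j+1}t_{j+1})^{-3}\le1$. Integrating backward from $t=1$ we get
\begin{equation}\label{fine}
|X^A(t)-\bar X(t)|\le CN_j^{0.45}\qquad\hbox{for }t\ge3t_j/4.
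\end{equation}
Together with (\ref{line}) and (\ref{rough}), this implies
\begin{equation}\label{rel}
|X^A(t)-\bar X(t)|\le N_j^{-1/25}|\bar X(t)|\qquad\hbox{for all }t\in[0,1].
\end{equation}
In particular, in $f^A$ every particle of beam $j$ satisfies $|X^A(s)|\le2r_j$.

Fix a particle $(b,s,u)$ of beam $j\le n$ and a time $t\in J_j$. Set
\[
I^A=\int_0^t(t-\tau)E^A_{j+1}(X^A(\tau),\tau)\,d\tau,
\]
and define $I^n$ in the same way for $f^n$. By (\ref{force}),
\begin{equation}\label{cmp}
X^n(t)=X^A(t)-I^A+I^n+O(N_j^{0.45}).
\end{equation}

\medskip\noindent\textbf{Estimate of the term $I^A$.}
Let $(b',s',u')$ be a particle of beam $j+1$, with trajectory $Y$ in $f^A$ and free motion $\bar Y$. Put
$q=1/(N_{j+1}r_{j+1}^2)$. We have $|X^A|\le CN_j\le C2^{-j^2/8}|\bar Y|$. By (\ref{rel}), Taylor's formula and
the evenness of $\nabla K$,
\[
K(X^A-Y)-K_1(-Y)=\nabla K(\bar Y)X^A+O\big(2^{-j^2/8}N_j|\bar Y|^{-3}\big).
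\]
By (\ref{rough}),
\[
(t-\tau)X^A(\tau)=-(t-s')(s-s')\,u+O\big(N_j|\tau-s'|+N_j^{1/2+o(1)}\big).
\]
Since $t_j/4\le s'\le t_j/2$, we have $t-s'\asymp s-s'\asymp t_j$, and $|\tau-s'|\ge t_j/4$ for
$\tau\notin[0,t]$. By (\ref{line}), $\int_\R|\bar Y|^{-3}d\tau\le Cq$ and
\[
\int_\R\frac{|\tau-s'|}{|\bar Y|^3}\,d\tau\le Cq\,\frac{r_{j+1}}{N_{j+1}},\qquad
\int_{\R\setminus[0,t]}\frac{d\tau}{|\bar Y|^3}\le Cq\Big(\frac{r_{j+1}}{N_{j+1}t_j}\Big)^2.
\]
Hence the contribution of this particle to $I^A$, per unit charge, is
\[
-\sigma(t-s')(s-s')\,\Gamma(b',u')u+O(2^{-j^2/8}N_jq),
\]
where $\Gamma(b',u')=\int_\R\nabla K(b'+\tau u')\,d\tau$. If $b_\perp'$ is the component of $b'$ orthogonal to
$u'$, then $\int_\R K(b'+\tau u')\,d\tau=2b_\perp'/(|u'||b_\perp'|^2)$. Differentiating in $b'$,
\[
\Gamma(b',u')=2q\big[e_{j+1}''\otimes e_{j+1}''-e_{j+1}'\otimes e_{j+1}'+O(c)\big].
\]
By (\ref{frames}) it follows that $\Gamma(b',u')u=2qN_j\,[e_j'+O(c)]$. We now integrate over beam $j+1$. Since
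$t_j^2N_jqM_{j+1}\asymp d_j$ and $2^{-j^2/8}t_j^{-2}\to0$, we obtain
\[
I^A=-\sigma\beta\,\big[e_j'+O(c)+o(1)\big]\qquad\hbox{with }\beta\asymp d_j.
\]
Thus, if $c$ is small enough, the component of $I^A$ orthogonal to $u$ has length at least $2c_1d_j$, for some
constant $c_1>0$. By (\ref{fine}), the same component of $X^A(t)$ has length at most $2r_j$. So (\ref{cmp})
gives
\begin{equation}\label{miss0}
|X^n(t)|\ge2c_1d_j-3r_j-|I^n|\qquad\hbox{for }t\in J_j.
\end{equation}

\medskip\noindent\textbf{Estimate of the term $I^n$ and conclusion.}
We claim that there is $j_0$, independent of $n$, such that for $j_0\le j\le n$ every particle of beam $j$
satisfies
\begin{equation}\label{miss}
|X^n(t)|\ge c_1d_j\qquad\hbox{for all }t\in[0,1].
\end{equation}
For $t\notin J_j$ this follows from (\ref{far}). For $t\in J_j$, by (\ref{miss0}) and (\ref{gap}), it suffices
to show that $|I^n|\le c_1d_j/2$. We argue by downward induction on $j$. If $j=n$, beam $j+1$ is absent and
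$I^n=0$. Suppose that (\ref{miss}) holds for beam $j+1$. By (\ref{far}), each of its trajectories $Y$ in $f^n$
satisfies $\int_0^1|Y|^{-3}d\tau\le C/(N_{j+1}d_{j+1}^2)$. Since $N_j=o(d_{j+1})$, we get
\[
|I^n|\le C\frac{N_jM_{j+1}}{N_{j+1}d_{j+1}^2}\le C\frac{d_j}{t_j^2}\Big(\frac{r_{j+1}}{d_{j+1}}\Big)^2
=d_j\,2^{-j^2/4+O(j)}.
\]
This proves the claim, if $j_0$ is large enough.

Letting $n\to\infty$, (\ref{miss}) holds for the flow of $f^B$ for every $j\ge j_0$. On the other hand
$|X^A(s)|\le2r_j<c_1d_j$ at a time $s\le2t_j$. A solution determines its field and hence its flow. Therefore
$f^A$ and $f^B$ differ on $[0,2t_j]$ for all large $j$. \qed

\subsection{Proof of Theorem \ref{T3}}

In both cases Theorems \ref{T1} and \ref{T2}(i) apply, with $\alpha=0$ in case (b), and give a unique solution.
By (\ref{frame}), existence and uniqueness of the Coulomb solution follow once we show that $|K|*\rho$ is
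bounded. By Corollary \ref{Cor} we may use Lemma \ref{Lrig} with $A=\R^6$.

In case (a), the particles with $Q\le\br x<2Q$ and $N\le\br v<2N$ have density at most $CQ^{-\alpha}N^{3-m}$ and
charge at most $CQ^{3-\alpha}N^{3-m}$. By (\ref{elem}),
\[
|K|*\rho\le C\sum_{Q,N}Q^{1-\alpha}N^{3-m}<\infty.
\]
In case (b) we split $\int|X(t)-y|^{-2}f_0\,dz$ according to whether $|X(t)-y|<\br v$ or not, and find
\[
|K|*\rho\le C\sum_NN^{4-m}+C\||K|*\rho_0\|_{L^\infty}<\infty.
\]

The field of the Coulomb solution is therefore bounded, which gives (\ref{free}). The data in the last part of
the theorem satisfy (b), because $\sum_{i\in\mathbb Z^3}\br i^{-\alpha}\br{x-i}^{-2}$ is bounded and vanishes at
infinity when $\alpha>1$. The first bound in (\ref{decay}) is immediate from (\ref{free}). For the second,
(\ref{free}) gives
\[
\int_{|x-y|\le1}\rho(y,t)\,dy\le C_0\int e^{-\lambda|v|^2}\!\int_{|y+tv-x|\le C}g(y)\,dy\,dv
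\le C\int\frac{e^{-\lambda|v|^2}}{\br{x-tv}^\alpha}\,dv,
\]
and we conclude using $\br x\le\br{x-tv}\br{tv}$. \qed

\section{Proof of Proposition \ref{Pbound}}

We drop the index $n$. The solution is $C^1$ with bounded support on $[0,T]$, so all the quantities below are
finite, and the point is to bound them uniformly. We apply Proposition \ref{Psplit}, with a $\delta$ depending
only on $T$ which is fixed below, and we discard from $B$ the points where $f_0=0$. By (\ref{elem}), it is
enough to bound $\|\rho_B(t)\|_{L^\infty}$.

\subsection{The relative velocity}

The particles of $G$ may produce a large, but slowly varying, bulk motion, which we first subtract. Let
\[
\bar E(x,t)=\sigma(K_1*\rho_G)(x,t)-\sigma(K_1*\rho)(0,t).
\]
The function $\nabla K_1$ is bounded, is continuous off the unit sphere, and satisfies $|\nabla K_1|\le Ck$.
Hence $\bar E$ and $\nabla\bar E$ are continuous, and $|\nabla\bar E|\le C\delta$ with an absolute constant. We
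fix $\delta\le\eta/(4T)$ so that $|\nabla\bar E|\le1/(16T^2)$.

Let $Y(y,t)$ solve $\ddot Y=\bar E(Y,t)$, $Y(y,0)=y$, $\dot Y(y,0)=0$. The linearized equation gives
$|\nabla_yY-\mathrm{Id}|\le1/2$ and $|\nabla_y\dot Y|\le1/(8T)$. Thus $Y(\cdot,t)$ is a diffeomorphism of $\R^3$,
and $U(Y(y,t),t)=\dot Y(y,t)$ defines a $C^1$ vector field with
\[
\partial_tU+(U\cdot\nabla)U=\bar E,\qquad U(\cdot,0)=0,\qquad|\nabla U|\le\frac1{4T}.
\]
The relative velocity $W(t)=V(t)-U(X(t),t)$ satisfies $W(0)=v$ and $\dot W=E-\bar E-(W\cdot\nabla)U$. Define
\[
B_t'=\{z\in B:\ \br{W(s)}\le2\br v\ \hbox{ for all }s\le t\},\qquad S=B\setminus B_T'.
\]
On $B_t'$ we have $f_0\le C\br{W(t)}^{-m}$. Since $m>3$,
\begin{equation}\label{calm}
\rho_{B_t'}(t)\le C\qquad\hbox{for all }t\le T.
\end{equation}
It remains to bound $\rho_S$, and we may assume that $S$ is not empty. Put $E_S=\sigma K*\rho_S$. Then
\begin{equation}\label{W}
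\dot W=E_S+F-(W\cdot\nabla)U,\qquad F=\sigma(K-K_1)*\rho_G+\sigma K*\rho_{B_T'}.
\end{equation}
Here $|F|\le C$, by $|K-K_1|\le2k$, (\ref{calm}) and (\ref{elem}). As $e^{1/4}<3/2$, Gronwall's lemma gives
\begin{equation}\label{gron}
\br{W(t)}\le\frac32\Big(\br v+C+\int_0^t|E_S(X(s),s)|\,ds\Big).
\end{equation}
For $z\in S$ we apply this at the first time at which $\br W=2\br v$, and obtain
\begin{equation}\label{stop}
\br v\le C+3\int_0^T\mathbf 1_{B_t'}(z)\,|E_S(X(t),t)|\,dt.
\end{equation}
Let $P=\sup_{z\in S,\,t\le T}\br{W(t)}$, so that $P\ge2$. By (\ref{gron}) and (\ref{stop}),
\begin{equation}\label{P}
P\le C+C\sup_{z\in S}\int_0^T|E_S(X(t),t)|\,dt.
\end{equation}

\subsection{The energy of the accelerated particles}

We have no bound on the kinetic energy of $B$, but we can bound that of $S$. Set
\[
\mathcal K(t)=\frac12\int_S|W(t)|^2f_0\,dz,\qquad
\Pi(t)=\frac12\iint\frac{\rho_S(x,t)\rho_S(y,t)}{|x-y|}\,dx\,dy,
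\]
and $\bar{\mathcal K}=\sup_{t\le T}\mathcal K(t)$. We split the velocity integral at $|v-U(x,t)|=a$ and optimize
in $a$ to get the usual bound $\int\rho_S^{5/3}\le C\mathcal K$. By the Hardy-Littlewood-Sobolev and H\"older
inequalities,
\begin{equation}\label{pot}
\frac1{8\pi}\|E_S\|_{L^2}^2=\Pi\le C\|\rho_S\|_{L^{6/5}}^2\le CM^{7/6}\|\rho_S\|_{L^{5/3}}^{5/6}
\le C\mathcal K^{1/2}.
\end{equation}
We square (\ref{stop}) and integrate over $S$. By (\ref{calm}) and (\ref{pot}),
\begin{equation}\label{K0}
\mathcal K(0)\le C+C\int_0^T\!\!\int\rho_{B_t'}|E_S|^2\,dx\,dt\le C+C\bar{\mathcal K}^{1/2}.
\end{equation}
Since $\rho_S$ is bounded and compactly supported, the standard identity
$\sigma\dot\Pi=-\int_SV\cdot E_S(X,t)f_0\,dz$ holds, as one checks by regularizing the kernel. With (\ref{W}) it
gives
\[
\frac d{dt}(\mathcal K+\sigma\Pi)=\int_SW\cdot\big[F-(W\cdot\nabla)U\big]f_0\,dz-\int\rho_S\,U\cdot E_S\,dx.
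\]
Since $K$ is odd, the last integral equals
\[
\frac\sigma2\iint\big(U(x)-U(y)\big)\cdot K(x-y)\,\rho_S(x)\rho_S(y)\,dx\,dy,
\]
whose absolute value is at most $\Pi/(4T)$. So, for either sign, (\ref{pot}) and (\ref{K0}) give
\[
\mathcal K(t)\le C\big(1+\bar{\mathcal K}^{1/2}\big)+C\int_0^t\mathcal K(s)\,ds.
\]
Hence $\bar{\mathcal K}\le C(1+\bar{\mathcal K}^{1/2})$, and we conclude that
\begin{equation}\label{energy}
\int_S\br{W(t)}^2f_0\,dz+\|\rho_S(t)\|_{L^{5/3}}\le C\qquad\hbox{for all }t\le T.
\end{equation}

\subsection{The time integral of the field}

We have $\rho_S\le CP^3$. By H\"older's inequality and (\ref{energy}), $|E_S|\le C(P^3a+a^{-4/5})$ for every
$a>0$, so $|E_S|\le CP^{4/3}$. By (\ref{W}), $|\dot W|\le CP^{4/3}$ on $S$. We can therefore divide $[0,T]$ into
intervals of equal length $\Delta\asymp P^{-4/3}$ such that $P\Delta\le1/8$ and, on each interval, $W$ varies by
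at most $1$ for every $z\in S$.

Fix one such interval $J=[t_0,t_0+\Delta]$ and a particle $z_*\in S$, with trajectory $(X_*,W_*)$. For $z\in S$
put
\[
D(t)=X(t)-X_*(t),\qquad u=W(t_0)-W_*(t_0),\qquad l=\frac{\Delta^{-1/2}}{\br{W(t_0)}^2|u|}.
\]
Then $\int_J|E_S(X_*,t)|\,dt\le\int_J\int_S|D|^{-2}f_0\,dz\,dt$. We split the last integral into three parts.

\smallskip\noindent\emph{The part where $|u|\le5$ or $|D|\ge1$.}
The particles with $|u|\le5$ satisfy $|W-W_*|\le7$ on $J$, so they have bounded density and charge. By
(\ref{elem}) they contribute at most $C\Delta$. The region $|D|\ge1$ contributes at most $M\Delta$.

\smallskip\noindent\emph{The part where $|u|>5$ and $|D|\le l$.}
Here $l\le8\Delta^{-1/2}\br{W(t)}^{-2}|W(t)-W_*(t)|^{-1}$ on $J$. At a fixed time the change of variables
$z\mapsto(X(t),W(t))$ preserves the measure, and $f_0\le C_0$. Integrating first in the position, this part is at
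most
\[
C\int_Jdt\int_{|w|\le P}\frac{\Delta^{-1/2}\,dw}{\br w^2|w-W_*(t)|}\le C\Delta^{1/2}\log P.
\]

\smallskip\noindent\emph{The part where $|u|>5$ and $l<|D|<1$.}
We have $|\dot D-(W-W_*)|\le|D|/4$. If $|D|<1$ at some time of $J$, then $|D|\le2$ on all of $J$, because
$P\Delta\le1/8$. In that case $\zeta=D\cdot u/|u|$ satisfies $\dot\zeta\ge|u|-5/2\ge|u|/2$ on $J$, and
\[
\int_J\frac{\mathbf 1_{\{l<|D|<1\}}}{|D|^2}\,dt\le\frac2{|u|}\int_\R\frac{d\zeta}{\max\{l,|\zeta|\}^2}
=\frac8{l|u|}=8\Delta^{1/2}\br{W(t_0)}^2.
\]
By (\ref{energy}), this part is at most $C\Delta^{1/2}$.

\smallskip
Summing over the $T/\Delta$ intervals and using (\ref{P}), we arrive at
\[
P\le C\Delta^{-1/2}\log P\le CP^{2/3}\log P.
\]
Hence $P\le C$ and $\rho_S\le C$. Together with (\ref{calm}) this bounds $\rho_B$, and Proposition \ref{Pbound} is
proved. \qed

\section*{Appendix}
\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}

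\subsection*{Proof of Lemma \ref{Lker}}

Let $0<|a|\le|b|$. Clearly $|K(a)-K(b)|\le2|a|^{-2}$. Also $|K(a)-K(b)|\le C|a-b||a|^{-3}$: this follows from the
mean value theorem if $|a-b|\le|a|/2$, and from the previous bound otherwise. Multiply the first inequality by
$d>0$, the second by $|a|$, and add. With $k_d(a)=|a|^{-2}(d+|a|)^{-1}$ we obtain, for all $a,b\ne0$,
\begin{equation}\label{A1}
|K(a)-K(b)|\le C_1(d+|a-b|)\big[k_d(a)+k_d(b)\big].
\end{equation}
The choice $d=1$ gives (\ref{two}). Since $|K-K_1|\le2k$, it also gives (\ref{ker}), and hence the first bound in
(\ref{lip}).

Next, $k_d\le2k$ outside the unit ball, and the integral of $k_d$ over the unit ball is $4\pi\log(1+1/d)$. Thus
$d\,k_d*\rho\le C\|\rho\|_*\,\omega(d)$. Taking $d=|x-y|$ in (\ref{A1}) gives the second bound in (\ref{lip}). In
the setting of (\ref{move}), integrating (\ref{A1}) against the given measure yields the required bound for
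$K*\rho_1-K*\rho_2$. This is enough, because $\sigma E[\rho_i]$ is $K*\rho_i$ minus its mean over the unit ball.
\qed

\subsection*{Proof of Lemma \ref{Lode}}

Let $\bar D=\max_{[0,t]}|D|$. The oscillation of $\dot D$ on $[0,t]$ is at most $(\Lambda+\bar D)/(2T)$. Hence
\[
\bar D\le|D(t)|+T|\dot D(0)|+\tfrac12(\Lambda+\bar D),
\]
so $\bar D\le\Lambda+2|D(t)|+2T|\dot D(0)|$, and the first inequality follows. Comparing $\dot D(s)$ with its mean
over $[0,t]$ we also have
\[
t\max_{[0,t]}|\dot D|\le|D(0)|+|D(t)|+\tfrac12(\Lambda+\bar D).
\]
Since $\bar D\le|D(0)|+t\max_{[0,t]}|\dot D|$, the second inequality follows. \qed

\end{document}
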